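# Polynomial and sharp bounds for the rank of Hermitian forms and for CR mappings of hyperquadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grundmeier, Lebl, and Vivas proved that the rank of a Hermitian form in $n$ variables is bounded in terms of the largest rank $k$ of its restrictions to affine $m$-planes. Their estimate can grow exponentially with $n$. We prove a bound that is polynomial in $n$ for all $m$ and $k$. For $m\ll k\ll m^2$ we show that the best bound is asymptotic to $kn/m$, uniformly in $n$. We disprove their conjecture that Green's bound holds for indefinite forms. Finally, we find the optimal bound in their rigidity theorem for CR mappings of hyperquadrics.

## 1. Introduction

The *rank* of a real-valued real-analytic function $r(z,\bar z)=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ is the rank of the Hermitian matrix $[c_{\alpha\beta}]$. Throughout, $r$ is defined on a convex neighborhood $U\subset\mathbb C^n$ of the origin, and its complexified series converges on $U\times U^*$, where $U^*=\{z:\bar z\in U\}$.

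For $1\le m<n$, let $R_{m,n}(k)$ be the supremum of the ranks of those $r$ whose restriction to every affine $m$-plane has rank at most $k$. The main theorem of Grundmeier, Lebl, and Vivas [GLV, Theorem 1.1] says that $R_{m,n}(k)$ is finite.

For positive semidefinite forms, the best bound is the number $K_{m,n}(k)\le R_{m,n}(k)$ given by Green's hyperplane restriction theorem; see Section 2. It satisfies
$$K_{m,n}\left(\tbinom{m+d}{d}\right)=\tbinom{n+d}{d}.$$
Write $R_n=R_{n-1,n}$ and $K_n=K_{n-1,n}$. The estimate proved in [GLV] is $R_n\le K_n\circ K_n$, and lower-dimensional planes are handled by iterating it. Already for $m=1$ and $k=3$, the resulting bound exceeds $2^n$. Our first result shows that the true growth is always polynomial.

**Theorem 1.1.** *For every $k\ge1$ there is a constant $C_k$ such that, for all $1\le m<n$,*
$$R_{m,n}(k)\le C_k\,n^{(k-1)(k+2)/2}.$$

When $k$ is small compared with $m^2$, we obtain the asymptotically best bound.

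**Theorem 1.2.** *Let $1\le m<n$ and $k\le10^{-7}m^2$. Then*
$$\Big\lfloor\frac{k}{m+1}\Big\rfloor(n+1)\le K_{m,n}(k)\le R_{m,n}(k)\le\frac{kn}{m}\exp\Big(\frac{560\sqrt k}{m}\Big).$$
*In particular, if $k/m\to\infty$ and $k/m^2\to0$, then $R_{m,n}(k)\sim K_{m,n}(k)\sim kn/m$, uniformly in $n$.*

In this range the estimate of [GLV] is about $k(n/m)^2$ for bounded $n/m$.

It is conjectured in [GLV, Remark 4.2] that $R_n=K_n$. This exact equality is false, and the difference is unbounded.

**Theorem 1.3.** *Let $q\ge1$ and $n>(9q^2+q)/2$, and put $k=q(3n-1)$. Then*
$$R_n(k)\ge K_n(k)+q.$$
*In particular, $R_n\ne K_n$ for every $n\ge6$.*

The application in [GLV] concerns the hyperquadrics
$$Q(a,b)=\Big\{z\in\mathbb C^{a+b}:\sum_{j\le a}|z_j|^2-\sum_{j>a}|z_j|^2=1\Big\},\qquad a>b\ge1.$$
Baouendi and Huang [BH] and Baouendi, Ebenfelt, and Huang [BEH] proved rigidity of CR mappings into $Q(A,B)$ when $B<2b$. For arbitrary $B$, it is shown in [GLV] that $A\le K_{b,a+b}(B+1)$ whenever the image lies in no complex hyperplane. There the growth of the best bound is left between $B$ and $B^{(a+b)/b}$. We determine this bound.

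**Theorem 1.4.** *Let $a>b\ge1$, and put*
$$N(a,b,B)=K_{b,a+b}(B+1)-(B+1).$$

1. *If a real-analytic CR mapping takes a connected open subset of $Q(a,b)$ into $Q(A,B)$, and its image lies in no complex hyperplane, then $A\le N(a,b,B)$.*
2. *For every $B\ge b$ there is such a mapping, with monomial components, into $Q(N(a,b,B),B')$ for some $B'\le B$. If $B+1=\binom{b+d}{d}$, we can take $B'=B$.*

Thus $N(a,b,B)$ is the least valid bound that is nondecreasing in $B$, and
$$N(a,b,B)\sim\frac{(b!\,B)^{(a+b)/b}}{(a+b)!}\qquad(B\to\infty).$$

Several later papers use related methods. Gao and Ng [GN1, GN2] proved a hyperplane restriction theorem for local holomorphic mappings and combined it with orthogonality to obtain gap theorems. Gao [Ga] and Al Helal and Lebl [AL] estimate ranks of multiples of a given form. To our knowledge, the bounds of [GLV] on $R_{m,n}$ had not been improved.

We do not determine $R_{m,n}$ in all ranges. If $\binom{m+d}{d}\le k<\binom{m+d+1}{d+1}$, the least possible exponent of $n$ in Theorem 1.1 lies between $d$ and $(k-1)(k+2)/2$, and we give no explicit value for $C_k$. For fixed $m,n$ and $k\to\infty$, the exponent of $k$ remains between $n/m$ and $(n/m)^2$.

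## 2. The basic setup

### Green's restriction theorem

List the monomials in $z_1,\dots,z_n$ by increasing degree, and lexicographically within each degree:
$$1,\ z_1,\dots,z_n,\ z_1^2,\ z_1z_2,\dots,z_1z_n,\ z_2^2,\dots$$
Among the monomials involving only $z_1,\dots,z_m$, take the $(k+1)$st. Then $K_{m,n}(k)$ is the number of monomials that precede it in the full list. This is the lexicographic description of the function defined in [GLV] through Macaulay representations. We use the following form of Green's theorem [Gr]; see [GLV, Lemma 5.6] and [GN1] for the analytic version.

**Theorem 2.1.** *Let $V$ be a finite-dimensional space of holomorphic functions on a convex domain in $\mathbb C^n$. Suppose that $\dim V|_L\le k$ for all $L$ in a nonempty open set of affine $m$-planes meeting the domain. Then $\dim V\le K_{m,n}(k)$. Equality is attained by the span of the first $K_{m,n}(k)$ monomials.*

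For $1\le t\le n$, the $t$-th monomial divisible by $z_n$ is preceded by $tn-\binom t2$ monomials free of $z_n$. Hence, for $k<\binom{n+1}2$,
$$K_n(k)=k+\max\Big\{t: 0\le t<n,\ tn-\tbinom t2\le k\Big\}.\tag{2.1}$$

### Polarization

As in [GLV], we replace $\bar z$ by an independent variable $w$. The rank of a holomorphic function $r(z,w)$ on a product of convex domains is the least number of terms in an expression $\sum f_j(z)g_j(w)$. It equals the rank of the matrix of Taylor coefficients at any point. It also equals the dimension of the span of the functions $r(\cdot,w)$. Rank is subadditive and submultiplicative, and the same holds for formal power series over any field.

Let $\rho(a,b)$ be the largest rank of $r$ on $L\times L'$, where $L$ and $L'$ are affine subspaces of dimensions $a$ and $b$ meeting $U$ and $U^*$. The function $\rho$ is nondecreasing in both arguments, and $\rho(n,n)=\operatorname{rank}r$.

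The pairs $(L,L')$ form a connected complex manifold, on which an upper bound for the rank is an analytic condition. So a finite maximum is attained on a dense open set. When $a=b$, the pairs $(L,\bar L)$ form a maximally totally real submanifold. Therefore
$$\rho(m,m)=\sup_L\operatorname{rank}r|_L.\tag{2.2}$$

## 3. Restrictions to lines

In this section we prove Theorem 1.1. We factor the Taylor coefficients of $r$ through two modules defined by a bounded amount of polynomial data. The small subalgebras of Ananyan and Hochster then control these modules independently of $n$.

**Lemma 3.1.** *Given $P$ and $D$, there is a number $C$ with the following property. Let $F$ be a field of characteristic zero, and let $S=F[u_1,\dots,u_n,v_1,\dots,v_n]$. Any $P$ bihomogeneous elements of $S$ of total degree at most $D$ lie in a subalgebra $R=F[\xi_1,\dots,\xi_c]$, where $c\le C$ and the $\xi_l$ are bihomogeneous and form a regular sequence. In particular, $R$ is a polynomial ring and $S$ is free over $R$.*

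*Proof.* We use the following theorem ([AH, Theorem A]; see also [ESS, §1.3]). Given a list of degrees, there is a number $T$, independent of $F$ and $n$, such that forms of those degrees are a regular sequence unless some nontrivial homogeneous linear combination of them is a sum of at most $T$ products of two forms of positive degree.

Discard the constants from our list. If such a combination exists, take a bihomogeneous component in which one of our forms has a nonzero coefficient. This expresses that form through the others and a bounded number of bihomogeneous forms of lower degree. Replace it by those lower-degree forms.

The vector that counts the forms of degrees $D,D-1,\dots,1$ decreases lexicographically, and the number of forms added is bounded in terms of this vector. Induction on the lexicographic order gives the bound $C$. ∎

*Proof of Theorem 1.1.* Suppose that $r\neq0$ and that $r$ has rank at most $k$ on every $m$-plane. By (2.2), $\rho(1,1)\le k$. Below, "bounded" means bounded in terms of $k$ alone.

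Let $F$ be the field of meromorphic functions of $(z,w)\in U\times U^*$, and let $S=F[u,v]$. The derivations
$$D=\sum_l u_l\frac{\partial}{\partial z_l},\qquad D'=\sum_l v_l\frac{\partial}{\partial w_l}$$
act on $S$ through the coefficients. Put
$$r_{ij}=\frac{D^iD'^jr}{i!\,j!}\in S,$$
which has bidegree $(i,j)$. Then $r(z+su,w+tv)=\sum r_{ij}s^it^j$. Thus the infinite matrix $[r_{ij}]_{i,j\ge0}$ has rank at most $k$ over the fraction field of $S$. Decreasing $k$ if necessary, we assume that its rank is exactly $k$.

The derivation $D$ takes row $i$ to $i+1$ times row $i+1$. So if one row lies in the span of the preceding rows, all later rows do too. Hence the first $k$ rows are a basis of the row space. Likewise, the first $k$ columns are a basis of the column space. Put
$$M=[r_{ij}]_{0\le i,j<k},\qquad \tau=\det M,$$
$$a_i=(r_{i0},\dots,r_{i,k-1}),\qquad b_j=(r_{0j},\dots,r_{k-1,j})^T.$$
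Then $\tau\ne0$, its total degree is $k(k-1)$, and
$$r_{ij}=a_iM^{-1}b_j\qquad(i,j\ge0).\tag{3.1}$$

**Step 1.** *If $b\in S^k$ and $a_iM^{-1}b\in S$ for all $i<k^2$, then $a_iM^{-1}b\in S$ for all $i$.*

Let $\pi\in S$ be irreducible. The local ring $\mathcal O=S_{(\pi)}$ is a discrete valuation ring preserved by $D$. Let $\Lambda_J\subset\mathcal O^k$ be the submodule generated by $a_0,\dots,a_J$. The length of $\mathcal O^k/\Lambda_{k-1}$ is $\operatorname{ord}_\pi\tau\le k(k-1)$. Hence $\Lambda_J=\Lambda_{J+1}$ for some $J<k^2$.

Since $Da_i=(i+1)a_{i+1}$, this $\Lambda_J$ is preserved by $D$, and so it contains every $a_i$. Therefore $a_iM^{-1}b\in S_{(\pi)}$ for all $i$ and all $\pi$. The claim follows because $S$ is a unique factorization domain.

**Step 2: a factorization.** Apply Lemma 3.1 to the $r_{ij}$ with $i<k^2$ and $j<k$. We obtain $R=F[\xi_1,\dots,\xi_c]$ with $c$ bounded. Define modules of columns and of rows by
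$$\mathcal B=\{b\in R^k:a_iM^{-1}b\in R\text{ for all }i<k^2\},$$
$$\mathcal A=\{a\in R^k:aM^{-1}b\in R\text{ for all }b\in\mathcal B\}.$$

Assign bidegree $(p,q)$ to a row whose $j$-th entry has bidegree $(p,q+j)$, and to a column whose $i$-th entry has bidegree $(p+i,q)$. Then $a_i$ and $b_j$ have bidegrees $(i,0)$ and $(0,j)$. Both modules are bigraded.

The module $\mathcal B$ is defined by the congruences $a_i\operatorname{adj}(M)b\equiv0\pmod\tau$. These give a linear system of bounded size and degree over a polynomial ring in a bounded number of variables. By Hermann's degree bound for such systems [He], $\mathcal B$ has a bounded number of generators $e'_\nu$ of bounded degree. The same argument then gives generators $e_\mu$ of $\mathcal A$. We take all generators bihomogeneous.

Since $S$ is flat over $R$, the same congruences have solution modules $S\mathcal B$ and $S\mathcal A$ over $S$. By (3.1), $b_j\in S\mathcal B$ for all $j$. By Step 1, $a_iM^{-1}e'_\nu\in S$ for all $i$ and $\nu$, so $a_i\in S\mathcal A$ for all $i$. We can therefore write
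$$a_i=\sum_\mu A_i^\mu e_\mu,\qquad b_j=\sum_\nu B_j^\nu e'_\nu$$
with bihomogeneous coefficients in $S$.

Let $(p_\mu,-q_\mu)$ be the bidegree of $e_\mu$, and let $(-p'_\nu,q'_\nu)$ be that of $e'_\nu$. Then $A_i^\mu$ has bidegree $(i-p_\mu,q_\mu)$, and $B_j^\nu$ has bidegree $(p'_\nu,j-q'_\nu)$. Only generators with $q_\mu\ge0$ and $p'_\nu\ge0$ occur.

Put $A^\mu=\sum_iA_i^\mu$ and $B^\nu=\sum_jB_j^\nu$. By (3.1), in $F[[u,v]]$ we have
$$\sum_{i,j}r_{ij}=\sum_{\mu,\nu}A^\mu P_{\mu\nu}B^\nu,\qquad P_{\mu\nu}=e_\mu M^{-1}e'_\nu\in R.\tag{3.2}$$
The series $A^\mu$ is homogeneous of degree $q_\mu$ in $v$, so its rank is at most $n^{q_\mu}$. Similarly, $B^\nu$ has rank at most $n^{p'_\nu}$.

**Step 3: the rank of $P_{\mu\nu}$.** Give a variable $\xi_l$ of bidegree $(i,j)$ the weight $\min(i,j)$, and let $\omega$ be the resulting weighted degree on the polynomial ring $R$. It has three properties.

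- We have $\omega(fg)=\omega(f)+\omega(g)$, and $\omega(f)\ge0$ for $f\ne0$.
- An element of $R$ of bidegree $(i,j)$ has $\omega\le\min(i,j)$.
- A monomial in the $\xi_l$ of weight $\omega$ has rank at most $n^\omega$ as a polynomial in $(u,v)$. Indeed, a form of bidegree $(i,j)$ has rank at most $n^{\min(i,j)}$.

Now consider the identity
$$\tau P_{\mu\nu}=\sum_{0\le i,j<k}(e_\mu)_j\,\operatorname{adj}(M)_{ji}\,(e'_\nu)_i.$$
The cofactor $\operatorname{adj}(M)_{ji}$ has bidegree $\big(\binom k2-i,\binom k2-j\big)$. So the three factors have weights at most
$$j-q_\mu,\qquad \tbinom k2-\max(i,j),\qquad i-p'_\nu.$$
Consequently,
$$\omega(P_{\mu\nu})\le\tbinom k2+k-1-q_\mu-p'_\nu.$$

The polynomial $P_{\mu\nu}$ has bounded degree in a bounded number of variables $\xi_l$, so it has a bounded number of monomials. Thus (3.2) has rank at most $C_kn^{\binom k2+k-1}$ over $F$.

The coefficient matrix of (3.2) is $\big[\partial_z^\alpha\partial_w^\beta r/(\alpha!\beta!)\big]$. Its minors of larger size vanish identically, and in particular at the origin. Since $\binom k2+k-1=(k-1)(k+2)/2$, the theorem follows. ∎

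## 4. Restrictions to planes of large dimension

In this section we prove Theorem 1.2. The rank of $r$ is now known to be finite. Put
$$\Delta_1(a,b)=\rho(a+1,b)-\rho(a,b),\qquad \Delta_2(a,b)=\rho(a,b+1)-\rho(a,b),$$
$$e(a,b)=\Delta_1(a,b+1)-\Delta_1(a,b).$$
Passing from $(a,b)$ to $(a+1,b+1)$ ordinarily costs two applications of Green's theorem. We show that it costs only one when $e(a,b)=0$, and that this happens at most points near the diagonal.

We first record a consequence of Theorem 2.1 and (2.1). Suppose that a space of functions on a convex domain in $\mathbb C^{a+1}$ has dimension $\ell+t$, and that its restrictions to an open set of hyperplanes have dimension $\ell<\binom{a+2}2$. Then $t\le a$ and $\ell\ge t(a+1)-\binom t2$. In particular,
$$t\le2\ell/a,\qquad \ell\ge t(a-t).\tag{4.1}$$

**Lemma 4.1.** *We always have $e(a,b)\ge0$. Suppose that $1\le s\le a,b<n$ and $\rho(a,b)\le s^2/2$. Put $t=\Delta_1(a,b)$ and $t'=\Delta_2(a,b)$. Then*
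$$t,t'\le2\rho(a,b)/s.$$
*If moreover $e(a,b)=0$, then*
$$\rho(a,b)\ge t(a-t)+t'(b-t').$$

*Proof.* Choose generic subspaces $\Lambda$ and $\Lambda'$ of dimensions $a+1$ and $b+1$. On $\Lambda\times\Lambda'$, write $r=\sum_{j=1}^Nf_j(z)g_j(w)$ with $N=\rho(a+1,b+1)$. Let $V$ and $V'$ be the spans of the $f_j$ and of the $g_j$. Pair them by $\langle f_i,g_j\rangle=\delta_{ij}$.

For generic hyperplanes $H\subset\Lambda$ and $H'\subset\Lambda'$, let $I_H\subset V$ and $I'_{H'}\subset V'$ consist of the functions that vanish on them. Then
$$\dim I_H=N-\rho(a,b+1),\qquad \dim I'_{H'}=N-\rho(a+1,b).$$
The functions $r(\cdot,w)$ with $w\in H'$ span $(I'_{H'})^\perp$. Restriction of this space to $H$ has kernel $I_H\cap(I'_{H'})^\perp$. Therefore
$$\rho(a,b)=N-\dim I'_{H'}-\dim I_H+\operatorname{rank}\langle\,,\rangle\big|_{I_H\times I'_{H'}}.$$
In other words, the pairing between $I_H$ and $I'_{H'}$ has rank exactly $e(a,b)$. This proves that $e(a,b)\ge0$.

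The bound on $t$ is (4.1), applied to the span of the functions $r(\cdot,w)|_\Lambda$ with $w\in H'$. The bound on $t'$ is symmetric.

Now suppose that $e(a,b)=0$. Then $\dim I_H=t$, $\dim I'_{H'}=t'$, and $I_H\perp I'_{H'}$. This holds for all $(H,H')$ in a product $O\times O'$ of nonempty open sets. Thus
$$W=\sum_{H\in O}I_H\qquad\text{and}\qquad W'=\sum_{H'\in O'}I'_{H'}$$
are orthogonal, and so
$$(\dim W-t)+(\dim W'-t')\le N-t-t'=\rho(a,b).$$
The two terms on the left are the dimensions of $W|_H$ and $W'|_{H'}$. Applying (4.1) to $W$ and to $W'$ finishes the proof. ∎

**Lemma 4.2.** *Let $1\le s<s'\le\min(2s,n)$, and suppose that $\kappa=\rho(s,s)\le s^2/1000$. Then*
$$\rho(s',s')\le\frac{s'}s\,\kappa\,\exp\Big(\frac{140\sqrt\kappa}{s}\Big).$$

*Proof.* Work in the square $s\le a,b\le s'$. By Lemma 4.1 and induction, each unit step to the right or upward multiplies $\rho$ by at most $1+2/s$. Hence $\rho\le55\kappa$ throughout the square, and each unit step increases $\rho$ by at most
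$$q:=110\kappa/s\le0.11s.$$

If $q<1$, then $\rho$ is constant on the square and we are done. Otherwise put $c=\lceil\sqrt{qs}\,\rceil$, so that $\sqrt{qs}\le c\le2\sqrt{qs}$. If $s'-s\le c$, then $\rho(s',s')\le\kappa\exp(4c/s)$, which is enough. So assume that $s'-s>c$.

For $s\le a<s'-c$ we have
$$\sum_{h=0}^{c-1}e(a,a+h)=\Delta_1(a,a+c)-\Delta_1(a,a)\le q.$$
The terms are nonnegative integers. Hence there is an offset $h<c$ such that $e(a,a+h)\ne0$ for at most $sq/c$ of these values of $a$.

Go from $(s,s)$ to $(s,s+h)$, then diagonally to $(s'-c,s'-c+h)$, and then to $(s',s')$. At a diagonal step with $e(a,a+h)=0$, Lemma 4.1 gives $\rho(a,a+h)\ge(t+t')(a-q)$. Such a step therefore multiplies $\rho$ by at most $1+1/(a-q)$. Together, these steps contribute a factor of at most
$$\frac{s'-q}{s-q}\le\frac{s'}s\exp\sqrt{q/s}.$$

The rest of the path consists of at most $2c+2sq/c$ unit steps. They contribute a factor of at most
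$$\exp(4c/s+4q/c)\le\exp\big(12\sqrt{q/s}\big).$$
Finally, $13\sqrt{q/s}\le140\sqrt\kappa/s$. ∎

*Proof of Theorem 1.2.* Let $s_j=2^jm$. As long as $s_j\le n$, put $x_j=\sqrt{\rho(s_j,s_j)}/s_j$. By (2.2), $x_0\le\sqrt k/m\le10^{-7/2}$. Lemma 4.2 gives, inductively,
$$x_{j+1}\le2^{-1/2}\exp(70x_j)\,x_j\le\tfrac34x_j.$$
Hence $\sum x_j\le4\sqrt k/m$. Multiply the inequalities of Lemma 4.2, ending the last step at $n$. This gives the upper bound.

For the lower bound, apply Theorem 2.1 to the span of the functions $z_1^{2j}\ell(z)$, where $\deg\ell\le1$ and $0\le j<\lfloor k/(m+1)\rfloor$. The inequality $K_{m,n}\le R_{m,n}$ follows by taking the sum of the squared moduli of the first $K_{m,n}(k)$ monomials. ∎

## 5. Indefinite forms that exceed Green's bound

The space of skew-symmetric $3\times3$ matrices consists of singular matrices, but it yields invertible matrices when the scalar coefficients are replaced by matrices. This is the standard example separating commutative from noncommutative rank; see [FR]. We turn it into a Hermitian polynomial.

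*Proof of Theorem 1.3.* Let $E$ be the space of polynomials of degree at most one in $z_1,\dots,z_n$. Fix an inner product on $E$, and let $S_1,S_2,S_3$ be the Hermitian spin matrices of the irreducible representation of $\mathfrak{su}(2)$ of dimension $n+1$, acting on $E$. Let $J_1,J_2,J_3$ be the spin-one matrices $(J_l)_{jk}=-i\varepsilon_{ljk}$. These are both Hermitian and skew-symmetric.

By the Clebsch–Gordan decomposition, the Hermitian operator $\sum_lJ_l\otimes S_l$ on $\mathbb C^3\otimes E$ has eigenvalues $n/2$, $-1$, and $-n/2-1$. It therefore defines a nondegenerate Hermitian form. For $0\ne\ell\in E$, the restriction of this form to $\mathbb C^3\otimes\ell$ has matrix
$$\sum_l\langle S_l\ell,\ell\rangle J_l.$$
This matrix is skew-symmetric of odd size, so it is singular.

Let $\beta$ be the orthogonal sum of $q$ copies of this form, defined on
$$V=\bigoplus_{j=0}^{3q-1}z_1^{2j}E\cong\mathbb C^{3q}\otimes E,\qquad N:=\dim V=3q(n+1).$$
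Choose a basis $f_1,\dots,f_N$ with $\beta(f_i,f_j)=\epsilon_j\delta_{ij}$, where $\epsilon_j=\pm1$. Put
$$r(z,\bar w)=\sum_j\epsilon_jf_j(z)\overline{f_j(w)}.$$
Then $r$ has rank $N$, and $\beta(f,r(\cdot,\bar w))=f(w)$ for all $f\in V$.

Let $H=\{\ell=0\}$ be any affine hyperplane, and put $I=\mathbb C^{3q}\otimes\ell$. For $w\in H$, the function $r(\cdot,\bar w)$ lies in $I^\perp$, which has dimension $N-3q$. The radical $I\cap I^\perp$ has dimension at least $q$, and its elements vanish on $H$. Therefore
$$\operatorname{rank}r|_H\le N-4q=q(3n-1)=k.$$
Thus $R_n(k)\ge k+4q$.

On the other hand, the hypothesis on $n$ says that $(3q+1)n-\binom{3q+1}2>k$. By (2.1), $K_n(k)\le k+3q$. ∎

For example, there is a Hermitian polynomial on $\mathbb C^6$ of rank $21$ whose restrictions to hyperplanes have rank at most $17$, whereas $K_6(17)=20$. Homogenizing gives a counterexample for bihomogeneous polynomials as well.

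## 6. CR mappings of hyperquadrics

The upper bound in Theorem 1.4 follows the argument of [GLV, §6], but applies Green's theorem to all components of the mapping at once. The new point is that this bound is attained.

*Proof of Theorem 1.4.* (1) Write the mapping as $(f,g)$, with $A$ and $B$ components, so that $\|f\|^2=\|g\|^2+1$ on its domain. Extend it holomorphically to a small ball $\Omega$. Let $V$ be the span of $1$ and the components of $f$ and $g$. Since the image lies in no hyperplane, $\dim V=A+B+1$.

Write $z=(z',z'')\in\mathbb C^a\times\mathbb C^b$. For an $a\times(b+1)$ matrix $T$, consider the $b$-plane
$$L_T=\Big\{z'=T\begin{bmatrix}1\\z''\end{bmatrix}\Big\}.$$
If $T$ has orthonormal columns, then $L_T\subset Q(a,b)$. Since $a\ge b+1$, such a plane passes through every point of $Q(a,b)$.

On such a plane, polarizing $\|f\|^2=\|g\|^2+1$ shows that the components of $f$ lie in the span of $1$ and the components of $g$. Hence $\dim V|_{L_T}\le B+1$.

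The matrices with orthonormal columns form a real submanifold whose tangent spaces span the whole matrix space over $\mathbb C$. So no open piece of it lies in a proper complex analytic subset. The bound $\dim V|_L\le B+1$ therefore holds on an open set of $b$-planes. Theorem 2.1 gives
$$A+B+1\le K_{b,a+b}(B+1).$$

(2) Take variables $y_0>y_1>\dots>y_b>x_1>\dots>x_a$, and order the monomials of a fixed large degree $D$ lexicographically. Let $\mu$ be the $(B+2)$nd monomial in $y$ alone, and let $\Sigma$ be the set of monomials that precede $\mu$. Setting $y_0=1$ recovers the list of Section 2. Hence $\Sigma$ has $K_{b,a+b}(B+1)$ elements, of which $B+1$ involve only $y$.

Let $W$ be the set of monomials $u$ of degree $D-1$ such that $x_1u\in\Sigma$. Since $B\ge b$, it contains $y_0^{D-1}$.

Whether a monomial involving some $x_i$ precedes $\mu$ depends only on its exponents of $y$. Also, $y_ju$ precedes $x_1u$. It follows that:

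- if $u\in W$, then every $x_iu$ and every $y_ju$ lies in $\Sigma$;
- every element of $\Sigma$ that is divisible by $x_i$ equals $x_iu$ for some $u\in W$.

Put $\varepsilon=1/(b+2)$, and define
$$P(x,y)=\Big(\sum_{i=1}^ax_i-\sum_{j=0}^by_j\Big)\sum_{u\in W}\varepsilon^{\deg_xu}\,u.$$
Every monomial of $P$ lies in $\Sigma$. An element of $\Sigma$ of degree $p\ge1$ in $x$ has coefficient at least
$$\varepsilon^{p-1}-(b+1)\varepsilon^p>0.$$
The elements of $\Sigma$ in $y$ alone have nonpositive coefficients, and $y_0^D$ has coefficient $-1$. Thus $P$ has exactly $N(a,b,B)$ positive coefficients, and it has $B'+1$ negative coefficients for some $B'\le B$.

Now substitute $x_i=|z_i|^2$, $y_0=1$, and $y_j=|z_{a+j}|^2$ for $j\ge1$. Then $P$ becomes $\|f\|^2-\|g\|^2-1$, where $f$ has $N(a,b,B)$ components and $g$ has $B'$ components. These components are nonzero multiples of distinct nonconstant monomials. Since $P$ vanishes on $Q(a,b)$, the mapping $(f,g)$ takes $Q(a,b)$ into $Q(N(a,b,B),B')$. Its image lies in no hyperplane, because a nonzero holomorphic polynomial cannot vanish on a real hypersurface.

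Finally, let $B+1=\binom{b+d}{d}$. After setting $y_0=1$, the sets $\Sigma$ and $W$ consist of all monomials of degree at most $d$ and at most $d-1$, respectively. Every element of $\Sigma$ in $y$ alone then occurs in $P$, so $B'=B$. ∎

For example, $N(2,1,1)=2$, in agreement with [BH]. The next value is $N(2,1,2)=7$, and it is attained by a quadratic mapping $Q(2,1)\to Q(7,2)$.
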